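\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\kap}{\boldsymbol{\kappa}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Indices of inseparability and Newton's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $L/K$ be a separable totally ramified extension of local fields,
of degree $n$ and residue characteristic $p$, and let $E_h(\alpha)$ be
the $h$th elementary symmetric function of the $n$ conjugates of
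$\alpha\in L$.  Keating proved that
$E_h(\M_L^r)\subset\M_K^{\lceil(i_j+hr)/n\rceil}$ for all $r\in\Z$,
where $j=\min\{v_p(h),v_p(n)\}$ and $i_0,i_1,\dots$ are the indices of
inseparability.  We give a short proof which consists of two
applications of Newton's identities and one valuation estimate.  The
same identities yield his theorems on the sharpness of the bound,
under the same hypotheses and without any enumeration of tilings.
\end{abstract}

\section{The problem}

Let $K$ be a complete discretely valued field, with normalized
valuation $v_K$, valuation ring $\OO_K$, maximal ideal $\M_K$, and
perfect residue field $\Kbar$ of characteristic $p$.  Fix a separable
totally ramified extension $L/K$ of finite degree $n$, use the
corresponding notation for $L$, and put $\nu=v_p(n)$.  Write
$e_1,\dots,e_n$ for the elementary symmetric polynomials in
$X_1,\dots,X_n$.  The $n$ embeddings $\sigma_i$ of $L$ over $K$ into a
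separable closure give maps
\[E_h:L\longrightarrow K,\qquad
E_h(\alpha)=e_h(\sigma_1(\alpha),\dots,\sigma_n(\alpha))
\qquad(1\le h\le n).\]
The problem is to find, for $r\in\Z$, the least value $g_h(r)$ taken
by $v_K\circ E_h$ on $\M_L^r$.

The answer is classical for the norm $E_n$, and also for the trace
$E_1$, where it is given by the different \cite[III\,\S3]{cl}.  For
general $h$ the role of the different is played by the indices of
inseparability $i_0,\dots,i_\nu$ of Fried \cite{fried} and Heiermann
\cite{heier}.  The main theorem of Keating's paper
\cite[Th.\,4.6]{sym} states that
\begin{equation} \label{main}
g_h(r)\ge\left\lceil\frac{i_j+hr}{n}\right\rceil,\qquad
j=\min\{v_p(h),\nu\}.
\end{equation}
Keating also proved that equality holds for $h=p^j$, provided in some
cases that $\Kbar$ is not too small \cite[Ths.\,5.1, 5.2]{sym}.

His method is to expand $E_h(\alpha)$ in the coefficients of an
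Eisenstein polynomial and to estimate each term.  The difficulty lies
in finding the power of $p$ which divides the integers occurring in
this expansion.  In \cite{sym} these integers are described, following
Kulikauskas and Remmel \cite{kr}, as signed counts of tilings of
digraphs.  The bound (\ref{main}) is obtained from a symmetry of these
counts and an induction through a chain of subrings of
$\Z[X_1,\dots,X_n]$.  The cases of equality need further congruences
and an analysis of the tilings.  The same tools are used in
\cite{pert}, and we know of no other proof of (\ref{main}).

Here we keep Keating's term-by-term strategy, as well as his choice of
elements on which to test equality, but replace all of these tools by
one observation.  Read in one direction, Newton's identities put every
power sum in the ideal $(e_1,2e_2,\dots,ne_n)$.  Read in the other
direction, they put $h\cdot e_h(\phi(X_1),\dots,\phi(X_n))$ in the
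ideal generated by the power sums, for any polynomial $\phi$ without
constant term.  The factor $h$ may vanish in $K$, so we cancel it over
$\Z$ before specializing.  A form of the first step in characteristic
$p$ appears in work of de~Vries \cite[\S2]{dv} on the algebra
generated by the power sums.

Section~\ref{newton} contains the facts we need about symmetric
polynomials.  The bound (\ref{main}) is proved in
section~\ref{containment}, using only Proposition~\ref{divide} from
section~\ref{newton}.  Section~\ref{equal} treats the cases of
equality.  No result of \cite{heier}, \cite{sym} or \cite{kr} is
assumed.

\section{Symmetric polynomials and power sums} \label{newton}

Let $A$ be a polynomial ring over $\Z$.  The symmetric polynomials in
$A[X_1,\dots,X_n]$ form the polynomial ring
$\Lambda=A[e_1,\dots,e_n]$.  All our partitions have parts at most
$n$.  For a partition $\lam$ we write $\Sigma(\lam)$ for the sum of
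its parts, $\gcd(\lam)$ for their greatest common divisor, and
$e_{\lam}=e_{\lambda_1}e_{\lambda_2}\cdots$ for the corresponding
monomial.  The coefficient of $e_{\lam}$ in $F\in\Lambda$ is denoted
by $[e_{\lam}]F\in A$, and the coefficient of $X^w$ in $\psi\in A[X]$
by $[X^w]\psi$.

Put $s_k=X_1^k+\dots+X_n^k$.  With $e_0=1$ and $e_h=0$ for $h>n$,
Newton's identities \cite[I\,\S2]{mac} are
\begin{equation} \label{N1}
he_h=\sum_{k=1}^h(-1)^{k-1}e_{h-k}s_k\qquad(h\ge1).
\end{equation}
Fix $\phi\in A[X]$ with $\phi(0)=0$, and define elements of $\Lambda$
by
\[\Phi_h=e_h(\phi(X_1),\dots,\phi(X_n)),\qquad
S_k=\sum_{i=1}^n\phi(X_i)^k=\sum_{w\ge1}([X^w]\phi^k)\,s_w\]
for $h\ge0$ and $k\ge1$.  Substituting $\phi(X_i)$ for $X_i$ in
(\ref{N1}) gives
\begin{equation} \label{N2}
h\Phi_h=\sum_{k=1}^h(-1)^{k-1}\Phi_{h-k}S_k.
\end{equation}

\begin{prop} \label{divide}
Let $h\ge1$ and let $\lam$ be a nonempty partition.  Then $\gcd(\lam)$
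divides $h\cdot[e_{\lam}]\Phi_h$ in $A$.
\end{prop}

\proof Let $I$ be the ideal $(e_1,2e_2,\dots,ne_n)$ of $\Lambda$.  By
(\ref{N1}) and induction, $s_w\in I$ for all $w\ge1$.  Hence
$S_k\in I$ for all $k\ge1$, and so $h\Phi_h\in I$ by (\ref{N2}).  The
coefficient of $e_{\lam}$ in a multiple of $ke_k$ is divisible by $k$
if $k$ is a part of $\lam$, and is zero otherwise.  In either case it
is divisible by $\gcd(\lam)$. \qed \medskip

The $p$-part of this statement is the case of \cite[Cor.\,3.4]{sym} on
which Keating's proof of (\ref{main}) depends.

The rest of this section is needed only for the cases of equality.
For $w\ge1$ let $\kap(w)$ be the unique partition of $w$ with at most
one part different from $n$.

\begin{prop} \label{coeff}
Let $h=p^j$ with $0\le j\le\nu$, and let $w\ge1$.  Then
\[h\cdot[e_{\kap(w)}]\Phi_h\equiv
\begin{cases}
\pm w\,[X^w]\phi^h\pmod{p^{\nu}}&\text{if }n\nmid w,\\
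\pm n\,[X^w]\phi^h\pmod{p^{\nu+1}}&\text{if }n\mid w.
\end{cases}\]
\end{prop}

\proof Taking the logarithm of $\prod_i(1-X_iT)$ gives Waring's
formula
\[\sum_{w\ge1}\frac{s_w}{w}T^w
=\sum_{q\ge1}\frac1q\,(e_1T-e_2T^2+\dots\pm e_nT^n)^q.\]
Thus $[e_{\kap(w)}]s_w$ is $\pm w$ if $n\nmid w$, and $\pm n$ if
$n\mid w$.  Therefore, for all $k,w\ge1$,
\begin{equation} \label{Sk}
[e_{\kap(w)}]S_k=
\begin{cases}
\pm w\,[X^w]\phi^k=\pm k\,[X^{w-1}](\phi^{k-1}\phi')
&\text{if }n\nmid w,\\
\pm n\,[X^w]\phi^k&\text{if }n\mid w.
\end{cases}
\end{equation}
Now take the coefficient of $e_{\kap(w)}$ in (\ref{N2}).  The term
$k=h$ gives the right side of the asserted congruence.  A term with
$0<k<h$ contributes a sum of products $\pm xy$, where
\[x=[e_{\kap(w')}]\Phi_{h-k},\qquad y=[e_{\kap(w'')}]S_k,\]
and $w',w''$ are positive integers with sum $w$, at least one of which
is divisible by $n$.  Note that $v_p(h-k)=v_p(k)<\nu$.

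If $n\mid w''$ then $n\mid y$ by (\ref{Sk}).  If $n\nmid w''$ then
$k\mid y$ by (\ref{Sk}); also $n\mid w'$, so $n\mid(h-k)x$ by
Proposition~\ref{divide}.  In both cases $p^\nu\mid xy$.  Finally, if
$n\mid w$ then $n$ divides both $w'$ and $w''$.  Then $n\mid y$ and
$n\mid(h-k)x$, so $p\mid x$ and $p^{\nu+1}\mid xy$. \qed

\section{Containment} \label{containment}

Fix a uniformizer $\pi$ of $L$, and put $c_k=E_k(\pi)$ and
$c_{\lam}=c_{\lambda_1}c_{\lambda_2}\cdots$.  Up to sign the $c_k$ are
the coefficients of an Eisenstein polynomial, so
\begin{equation} \label{eis}
v_L(c_k)>k\quad(1\le k<n),\qquad v_L(c_n)=n.
\end{equation}
Write $\vbar_p(k)=\min\{v_p(k),\nu\}$.  As in \cite[\S4]{sym}, the
indices of inseparability are defined for $0\le j\le\nu$ by
\begin{align*}
i_j^{\pi}&=\min\{v_L(c_k)-k:1\le k\le n,\ \vbar_p(k)\le j\},\\
i_j&=\min\{i_{j'}^{\pi}+v_L(p^{j'-j}):j\le j'\le\nu\},
\end{align*}
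where $v_L(0)=\infty$.  For a given $k$ the best choice of $j'$ is
$\max\{\vbar_p(k),j\}$.  So the definition can be written as
\begin{equation} \label{index}
i_j=\min_{1\le k\le n}\bigl(v_L(p^{t_j(k)}c_k)-k\bigr),\qquad
t_j(k)=\max\{\vbar_p(k)-j,\,0\}.
\end{equation}
In particular $i_\nu=0$.  Each $i_j$ is finite: take $k=n$ if $K$ has
characteristic $0$ or $\nu=0$, and otherwise use separability to find
$k$ with $p\nmid k$ and $c_k\ne0$.

The following estimate is a condensed form of
\cite[Props.\,4.2, 4.3]{sym}.

\begin{lemma} \label{term}
Let $1\le h\le n$ and $j=\vbar_p(h)$.  Let $\lam$ be a nonempty
partition and let $d$ be an integer such that $\gcd(\lam)\mid hd$.
Then
\[v_L(dc_{\lam})\ge i_j+\Sigma(\lam).\]
Equality is possible only if $\lam=\kap(\Sigma(\lam))$.
\end{lemma}

\proof Choose a part $k$ of $\lam$ with $v_p(k)=v_p(\gcd(\lam))$.
Then $p^{t_j(k)}\mid d$, since either $j=\nu$ and $t_j(k)=0$, or else
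$j=v_p(h)$.  Hence $v_L(dc_k)\ge i_j+k$ by (\ref{index}).  By
(\ref{eis}) each remaining part $k'$ of $\lam$ adds at least $k'$ to
the valuation, and adds more unless $k'=n$. \qed

\begin{theorem}[Keating] \label{contain}
For $1\le h\le n$, $j=\vbar_p(h)$, and every $r\in\Z$,
\[E_h(\M_L^r)\subset\M_K^{\lceil(i_j+hr)/n\rceil}.\]
\end{theorem}

\proof If $\pi_K$ is a uniformizer of $K$ then
$E_h(\pi_K\alpha)=\pi_K^hE_h(\alpha)$, so
\begin{equation} \label{shift}
g_h(r+n)=g_h(r)+h.
\end{equation}
We may therefore assume $r\ge1$.  Write $\alpha\in\M_L^r$ as
$\sum_{i=r}^{r+n-1}a_i\pi^i$ with $a_i\in\OO_K$, and take
\[A=\Z[Y_r,\dots,Y_{r+n-1}],\qquad
\phi(X)=\sum_{i=r}^{r+n-1}Y_iX^i.\]
Expand $\Phi_h$ as a polynomial over $\Z$ in the $Y_i$ and the $e_k$.
Each term is a monomial in the $Y_i$ times $de_{\lam}$, with $d\in\Z$.
Here $\Sigma(\lam)\ge hr$ because $X^r\mid\phi$, and
$\gcd(\lam)\mid hd$ by Proposition~\ref{divide}.  Setting $Y_i=a_i$
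and $X_i=\sigma_i(\pi)$ expresses $E_h(\alpha)$ as an $\OO_K$-linear
combination of the elements $dc_{\lam}$.  Lemma~\ref{term} now gives
$nv_K(E_h(\alpha))=v_L(E_h(\alpha))\ge i_j+hr$. \qed

\begin{remark} \normalfont
We have not used Heiermann's theorem \cite{heier} that $i_j$ is
independent of $\pi$, and in fact it follows.  Let $\pi'$ be a second
uniformizer, let $1\le k\le n$, and put $j'=\vbar_p(k)$.  Then
\[v_L(p^{t_j(k)}E_k(\pi'))-k\ge v_L(p^{\max\{j'-j,0\}})+i_{j'}\ge i_j,\]
by Theorem~\ref{contain} with $r=1$ and by (\ref{index}).  So the
indices computed from $\pi'$ are at least those computed from $\pi$,
and by symmetry they are equal.
\end{remark}

\section{Equality} \label{equal}

Lemma~\ref{term} leaves at most one partition of each integer which
can attain the bound, and Proposition~\ref{coeff} describes its
coefficient when $h=p^j$.  This lets us prove Theorems~5.1 and~5.2 of
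\cite{sym} together.

\begin{theorem}[Keating] \label{sharp}
Let $0\le j\le\nu$ and $m=\vbar_p(i_j)$.  Suppose that $m\ge j$ or
that $|\Kbar|>p^m$.  Then for every $r\in\Z$,
\[\OO_K\cdot E_{p^j}(\M_L^r)=\M_K^{\lceil(i_j+rp^j)/n\rceil}.\]
\end{theorem}

\proof Put $h=p^j$, $\gamma=\lceil(i_j+hr)/n\rceil$, and
$w=n\gamma-i_j$, so that $\vbar_p(w)=m$.  By Theorem~\ref{contain} we
need only find $\alpha\in\M_L^r$ with $v_K(E_h(\alpha))=\gamma$.  By
(\ref{shift}) we may assume $r\ge1$.  We may also increase $r$ as long
as $\gamma$ does not change, and so assume $0\le w-hr<h$.  If $m\ge j$
then $w=hr$, and we set $\ell=0$, $q=1$.  If $m<j$ then
$v_p(w-hr)=m$, and we set $\ell=p^m$, $q=(w-hr)/p^m$.  In both cases
\[w=hr+\ell q,\qquad q\ge1,\qquad\ell<|\Kbar|.\]

Take $A=\Z[Y]$ and $\phi(X)=X^r+YX^{r+q}$.  The coefficient of $Y^k$
in $\Phi_h$ is homogeneous of degree $hr+kq$ in the $X_i$.  Write it
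as $\sum d_{\lam}e_{\lam}$ with $d_{\lam}\in\Z$.  For $\beta\in\OO_K$
we then have
\[E_h(\pi^r+\beta\pi^{r+q})=\sum_{k=0}^h\eta_k\beta^k,\qquad
\eta_k=\sum_{\Sigma(\lam)=hr+kq}d_{\lam}c_{\lam}\in\OO_K.\]
Proposition~\ref{divide} and Lemma~\ref{term} give
$v_L(\eta_k)\ge i_j+hr+kq$.  Hence $v_K(\eta_k)\ge\gamma$ for all $k$,
with strict inequality for $k>\ell$.  It is enough to show that
$v_K(\eta_\ell)=\gamma$.  For then $\pi_K^{-\gamma}\sum\eta_kY^k$
reduces to a nonzero polynomial of degree $\ell<|\Kbar|$, and we can
choose $\beta$ so that its residue is not a root.

Let $\kap=\kap(w)$.  By Lemma~\ref{term}, every term of $\eta_\ell$
other than $d_{\kap}c_{\kap}$ has $L$-valuation greater than
$i_j+w=n\gamma$.  Suppose the minimum in (\ref{index}) is attained at
$k=b$.  Then $b\equiv-i_j\equiv w\pmod n$, so $\vbar_p(b)=m$ and
$c_{\kap}=c_bc_n^{(w-b)/n}$.  Thus
\[v_L(p^{t_j(b)}c_{\kap})=(i_j+b)+(w-b)=n\gamma.\]
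It remains to check that $v_p(d_{\kap})=t_j(b)$, that is,
\begin{equation} \label{goal}
v_p(hd_{\kap})=\max\{m,j\}.
\end{equation}

If $m=\nu$ then $t_j(b)=t_j(n)$, so (\ref{eis}) and the choice of $b$
force $b=n$.  Thus $n\mid w$ and $\ell=0$.  Proposition~\ref{coeff}
gives $hd_{\kap}\equiv\pm n\pmod{p^{\nu+1}}$, which implies
(\ref{goal}).  If $m<\nu$ then $n\nmid w$, and $j<\nu$ because
$i_\nu=0$.  Proposition~\ref{coeff} now gives
\[hd_{\kap}\equiv\pm w\binom{h}{\ell}\pmod{p^\nu}.\]
We have $v_p(w)=m$.  The binomial coefficient equals $1$ if $m\ge j$,
and has $p$-adic valuation $j-m$ if $m<j$.  So the right side has
$p$-adic valuation $\max\{m,j\}<\nu$, and (\ref{goal}) holds again.
\qed \medskip

The hypothesis on $\Kbar$ cannot be omitted \cite[Ex.\,5.5]{sym}.  We
finish with the remaining criterion for equality in \cite{sym}, which
is stated there for tame extensions \cite[Prop.\,5.6]{sym}.

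\begin{prop}
Let $1\le h\le n$ and $r\in\Z$ satisfy $p^\nu\mid h$ and $n\mid hr$.
Put $z=hr/n$, $x=\gcd(r,n)$, and $y=\gcd(h,z)$.  Then $g_h(r)=z$ if
and only if $p\nmid\binom{x}{y}$.
\end{prop}

\proof Adding $n$ to $r$ adds $h$ to both $z$ and $g_h(r)$, and leaves
$x$ and $y$ unchanged.  So assume $r\ge1$, and expand $E_h(\alpha)$ as
in the proof of Theorem~\ref{contain}.  Since $i_\nu=0$,
Lemma~\ref{term} gives
\[E_h(\alpha)\equiv d\,a_r^hc_n^z\pmod{\M_K^{z+1}},\]
where $d$ is the coefficient of $e_n^z$ in $e_h(X_1^r,\dots,X_n^r)$.
To compute $d$, let the $X_i$ be the complex $n$th roots of unity, so
that $e_1=\dots=e_{n-1}=0$ and $e_n=\pm1$.  Then $\pm d$ is the
coefficient of $T^h$ in
\[\prod_{\zeta^n=1}(1-\zeta^rT)=(1-T^{n/x})^x.\]
As $hx/n=\gcd(hr,hn)/n=y$, we get $d=\pm\binom{x}{y}$.  The
proposition follows, since $v_K(c_n)=1$ and $a_r\in\OO_K$ is
arbitrary. \qed

\end{document}
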